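\documentclass[11pt]{article}

\usepackage[ruled, vlined, linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cell}{cell}
\newcommand{\runin}[1]{\vspace{2mm}\noindent{\bf #1\ }}

\begin{document}

\title{Inversions between Two Rankings in Data Streams\\ with Polylogarithmic Space}
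\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of approximating the Kendall tau distance, or the number of inversions between two rankings of $n$ items, in a data stream. Ajtai, Jayram, Kumar and Sivakumar (STOC 2002) gave an algorithm with $O(\sqrt{n}\log n)$ space. To our knowledge, it has remained open whether a polynomial dependence on $n$ is necessary. We show that it is not, and we determine the space complexity of a $(1\pm\eps)$-approximation up to logarithmic factors.
\begin{itemize}
\item[--] If the $2n$ ranks arrive separately and in arbitrary order, then one pass and $O(\eps^{-2}\log^2 n\cdot\log(\eps^{-1}\log n))$ bits suffice, while $\Omega(\eps^{-2}\log(\eps^2 n))$ bits are necessary.
\item[--] If the two ranks of each item arrive together, then $O(\eps^{-2}\log n)$ bits suffice. This is optimal for small constant $\eps$. When deletions are allowed, it is optimal in both parameters for $n^{-0.49}\le\eps\le 1/40$.
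\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

The standard way to compare two rankings is to count the pairs of items on which they disagree. This count is the Kendall tau distance~\cite{Kendall38}. The rankings are often large and seldom available in a convenient order. For example,
\begin{itemize}
\item[--] Two versions of a search engine rank the same corpus, and we want to measure how much an update has changed.
\item[--] A table is ranked by two attributes but stored in the order of a third, and we want to know how closely the two attributes agree.
\item[--] Two rankings are produced by different jobs, and their entries are scattered over many servers.
\end{itemize}
When the rankings are close, an additive error of $\eps n^2$ says little about their distance. We therefore ask for a small {\em relative} error.

Ajtai, Jayram, Kumar and Sivakumar~\cite{AJKS02} initiated the study of inversions in the data stream model. For a single permutation read from left to right, they approximated the number of inversions in $O(\log n\log\log n)$ space. For the inversions between {\em two} permutations, they obtained a randomized algorithm with $O(\sqrt n\log n)$ space. They also showed that exact algorithms and deterministic algorithms for the latter problem need $\Omega(n)$ space. These results leave an exponential gap between one permutation and two, and we are not aware of a later improvement for two permutations. We show that the two-permutation problem can also be solved in polylogarithmic space, in whatever order the ranks arrive.

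\runin{The Problem and the Input Models.}
A {\em ranking} of the items $[n]=\{1,\dots,n\}$ is a bijection from $[n]$ to $[n]$. Given two rankings $\sigma$ and $\pi$, we write $a_i=\sigma(i)$ and $b_i=\pi(i)$ for the two ranks of item $i$.

\begin{definition}[Kendall Tau Distance]
A pair of items $\{i,j\}$ is an {\em inversion} if $(a_i-a_j)(b_i-b_j)<0$. The Kendall tau distance $K=K(\sigma,\pi)$ is the number of inversions.
\end{definition}

We consider two kinds of streams. In both, the order of the records is arbitrary.
\begin{itemize}
\item[--] An {\em unpaired} stream consists of the $2n$ records ``$\sigma(i)=a_i$'' and ``$\pi(i)=b_i$''. The two records of an item may be far apart.
\item[--] A {\em paired} stream consists of the $n$ records $(i,a_i,b_i)$.
\end{itemize}
The unpaired model includes the paired one. It also includes every interleaving of two lists, whether a list gives the ranks in item order or the items in rank order, because a counter supplies the missing field. In a stream {\em with deletions}, records may be withdrawn, and only the surviving records have to describe two rankings.

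\runin{Preliminaries.}
The algorithm knows $n\ge4$ and $\eps\in(0,1/2]$. Space is measured in bits and includes all stored random bits. Logarithms are binary, and $\sgn(0)=0$. An $(\eps,\delta)$-approximation of $K$ is a random value that lies in $[(1-\eps)K,(1+\eps)K]$ with probability at least $1-\delta$.

Let $d_i=\abs{a_i-b_i}$, and say that item $i$ {\em moves} if $d_i>0$. Let
\[
F=\sum_{i\in[n]}d_i \qquad\text{and}\qquad H=\abs{\{i\in[n] : d_i>0\}}.
\]
The quantity $F$ is Spearman's footrule. Since item $i$ belongs to at least $d_i$ inversions, we have
\begin{equation}
\label{eq:DG}
H\le F\le 2K.
\end{equation}
The second inequality is due to Diaconis and Graham~\cite{DG77}. We use two standard tools.

\begin{fact}[\cite{AMS99}]
\label{fact:AMS}
If $v\in\mathbb{R}^N$ and $\xi\in\{-1,1\}^N$ has uniform, $4$-wise independent entries, then $\E[\langle \xi,v\rangle^2]=\norm{v}_2^2$ and $\E[\langle \xi,v\rangle^4]\le3\norm{v}_2^4$. Such a $\xi$ can be generated from $O(\log N)$ bits. The mean of $O(\eps^{-2})$ independent copies of $\langle \xi,v\rangle^2$ is an $(\eps,0.01)$-approximation of $\norm{v}_2^2$.
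\end{fact}

\begin{fact}[Sparse Recovery]
\label{fact:sparse}
Let $Q>N$ be an odd prime. A vector $v\in\{-1,0,1\}^N$ with at most $B$ nonzero entries is determined by the $2B$ sums $\sum_{x\in[N]}v_x x^k \bmod Q$, where $0\le k<2B$.
\end{fact}
Indeed, the difference of two such vectors has at most $2B$ nonzero entries, and the corresponding Vandermonde columns are independent modulo $Q$. Reed--Solomon syndrome decoding recovers $v$ in time polynomial in $B$ and $Q$.

\runin{Our Results.}
Our main result holds in the more general of the two models.
\begin{itemize}
\item On unpaired streams, one pass and $O\left(\frac{1}{\eps^2}\log^2 n\cdot\log\frac{\log n}{\eps}\right)$ bits suffice for an $(\eps,0.1)$-approximation of $K$ (Theorem~\ref{thm:unpaired}).
\end{itemize}
For constant $\eps$, this reduces the space from $O(\sqrt n\log n)$ to $O(\log^2 n\log\log n)$. The following lower bounds hold for $12/\sqrt n\le\eps\le1/40$ (Theorem~\ref{thm:lb}).
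\begin{itemize}
\item One-pass algorithms need $\Omega\left(\frac{1}{\eps^2}\log(\eps^2n)\right)$ bits on unpaired streams, and also on paired streams with deletions.
\item Algorithms with $O(1)$ passes need $\Omega\left(\frac1{\eps^2}+\log n\right)$ bits, even on paired streams without deletions.
\end{itemize}
For paired streams we give a second algorithm, which is much simpler and uses less space.
\begin{itemize}
\item On paired streams, one pass and $O\left(\frac1{\eps^2}\log n\right)$ bits suffice for an $(\eps,0.01)$-approximation of $K$ (Theorem~\ref{thm:paired}).
\end{itemize}
Both algorithms are linear sketches, so they support deletions. For the same reason they apply when the records are divided among several sites: a coordinator announces the random seeds, and each site returns one sketch. Both can process a record in time polynomial in $\log n$ and $1/\eps$ (Remark~\ref{rem:time}).

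\subsection{Related Work}
\label{sec:related}

\noindent{\bf Sortedness of a Stream.\ }
The closest work is~\cite{AJKS02}, discussed above. Gupta and Zane~\cite{GZ03} later achieved polylogarithmic space for the inversions of a general list. Their result applies to our problem when the records are paired and arrive sorted by one of the two rankings. The distance to monotonicity, a different measure of sortedness, has also been studied for a list read in order~\cite{GJKK07,SS13}.

\runin{Sketches for Rankings.}
Since $K\le F\le 2K$~\cite{DG77}, an algorithm for the $\ell_1$-difference~\cite{FKSV02} approximates $K$ within a factor of $2+\eps$. The footrule alone cannot give a better factor. The Kendall tau distance is also a Hamming distance, with one coordinate for each pair of items. However, a single record does not determine any of these coordinates, so this embedding does not directly give an algorithm for our streams. Bachrach, Herbrich and Porat~\cite{BHP09} designed sketches that estimate the normalized rank correlation with additive error.

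\runin{Inversions and Crossings.}
Identities relating inversions, displacements and crossings of arcs are well known in enumerative combinatorics; see~\cite{CSZ97,Corteel07} for these statistics and~\cite{CM24} for a topological treatment of the Diaconis--Graham inequality. Lemma~\ref{lem:identity} is a variant of such identities, and we include a short proof. Our contribution is to estimate the crossing term in one pass.

\section{The Algorithm}
\label{sec:algo}

This section treats unpaired streams.

\runin{Ideas and Technical Overview.}
A natural approach is to sample items and count the inversions among them. If the inversions form $n/2$ disjoint pairs, however, then a sample of $o(\sqrt n)$ items is unlikely to contain any. We need to sample the two items of a pair together, although we never see both ranks of an item at the same time.

We first change the quantity to be counted. Draw item $i$ as an arrow from $a_i$ to $b_i$. Two arrows form a {\em link} if they point the same way and meet, and neither contains the other. We show that $K=F-H/2-X$, where $X$ is a weighted count of the links. Both $F$ and $H$ are easy to sketch, so by \eqref{eq:DG} it remains to estimate $X$ with additive error $O(\eps F)$. The advantage of links is that they involve only items that move. In a linear sketch, the two records of any other item cancel.

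Next, we place a randomly shifted dyadic grid on the ranks, as is common for geometric streams~\cite{Indyk04}. Each link has two scales: the largest cell length $2^\ell$ that separates its four ranks, and the smallest cell length $2^h$ that encloses them. To find links with these scales, we round the ranks to cells of length $2^\ell$. All but about $F/2^\ell$ items then cancel, so we can afford to keep a fraction of about $2^\ell/(\eps^2F)$ of the rest. We sample in two steps, choosing cells of length $2^h$ and choosing items. The first step keeps the two items of a link together. The second prevents a crowded cell from using up the memory. A similar two-step design is used for triangle counting in~\cite{JK21}.

The variance of this estimator grows with $2^{h-\ell}$, which can be of order $n$. Here we use the fact that $\sigma$ and $\pi$ are bijections. Few arrows can end near the end of a given arrow, so few links have very different scales. This bounds the variance. It also lets us discard all links for which $2^{h-\ell}$ is much larger than $1/\eps^2$. A position inside a sampled cell then takes only $O(\log\frac1\eps)$ bits.

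\runin{Algorithm and Analysis.}
We begin with the objects to be counted.

\begin{definition}[Link]
An ordered pair of items $e=(i,j)$ is a {\em link} if
\[
a_i<a_j\le b_i<b_j \qquad\text{or}\qquad a_i>a_j\ge b_i>b_j.
\]
It is {\em touching} if $a_j=b_i$. Its weight $\omega(e)$ is $1/2$ if it is touching and $1$ otherwise. Let $X$ be the total weight of all links.
\end{definition}
Two items form at most one link. In the monotone sequence $a_i,a_j,b_i,b_j$, consecutive terms belong to different items.

Let $L=\lceil\log n\rceil+1$, and choose a shift $s$ uniformly from $\{0,\dots,2^{L-1}-1\}$. For $0\le\ell\le L$, the {\em level-$\ell$ cell} of a rank $x$ is $\cell_\ell(x)=\lfloor (x-1+s)/2^\ell\rfloor$. All ranks lie in the same level-$L$ cell, and for every level $\ell$,
\begin{equation}
\label{eq:cut}
\Pr[\cell_\ell(x)\ne\cell_\ell(y)]\le \abs{x-y}/2^\ell.
\end{equation}

\begin{definition}[Class and Window]
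For a link $e$, let $h(e)$ be the lowest level at which its four ranks lie in one cell. This cell is the {\em window} of $e$. If $e$ is not touching, let $\ell(e)$ be the highest level at which its ranks lie in four different cells. If $e$ is touching, let $\ell(e)=0$. The {\em class} of $e$ is $(\ell(e),h(e))$.
\end{definition}
We always have $0\le \ell(e)<h(e)\le L$. Since cells are intervals, every link $e=(i,j)$ satisfies the following:
\begin{equation}
\label{eq:close}
\text{two consecutive terms of } a_i,a_j,b_i,b_j \text{ share a cell of level } \ell(e)+1.
\end{equation}

Let $T$ be the least power of two with $T\ge 2^{31}/\eps^2$; we do not optimize constants. Let $B=1400\,TL$. The algorithm considers only the classes in
\[
\mathcal{C}=\{(\ell,h) : 0\le\ell<h\le L,\ 2^{h-\ell}\le T\}.
\]
It tries every power of two $G\in[1,5n^2]$ as a guess for $F$. For a guess $G$ and a class $(\ell,h)$, define the rates
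\begin{equation}
\label{eq:rates}
q_{\ell,h}=\min\left\{1,\ \frac{T}{G}\cdot 2^{\ell-\lfloor (h-\ell)/4\rfloor}\right\},\qquad
r_{\ell,h}=\max\left\{q_{\ell,h},\ 2^{-\lfloor (h+\ell)/2\rfloor}\right\},\qquad
p_{\ell,h}=\frac{q_{\ell,h}}{r_{\ell,h}}.
\end{equation}
These are powers of two between $n^{-O(1)}$ and $1$.

For each class in $\mathcal{C}$ we draw two $4$-wise independent hash functions, $f_{\ell,h}$ on the level-$h$ cells and $g_{\ell,h}$ on the items. Their values are uniform $O(\log n)$-bit numbers in $[0,1)$, with enough bits to realize all the rates exactly. In class $(\ell,h)$, a level-$h$ cell $w$ is {\em sampled} if $f_{\ell,h}(w)<p_{\ell,h}$, and an item $i$ is {\em sampled} if $g_{\ell,h}(i)<r_{\ell,h}$. To shorten the names of cells and items, we also draw a pairwise independent function $\phi:\{0,\dots,2^L-1\}\to[M]$, where $M$ is the least power of two with $M\ge200B^2$. The shift and the hash functions are mutually independent, and all guesses share them.

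Algorithm~\ref{alg:links} estimates $X$ for one guess. Algorithm~\ref{alg:main} selects a guess and combines the estimates. A deletion is processed by reversing the updates of the deleted record.

\begin{algorithm}[t]
\caption{Estimate-Links}
\label{alg:links}
\DontPrintSemicolon
\SetAlgoNoEnd
\KwIn{an unpaired stream, a guess $G$}
\KwOut{an estimate of $X$}
initialize the sketch of Fact~\ref{fact:sparse}, with sparsity $B$, for a vector $\tilde v=0$\;
\ForEach{record ``$\sigma(i)=x$'' or ``$\pi(i)=x$''}{
  $c\gets 1$ for a record of $\sigma$, and $c\gets-1$ for a record of $\pi$\;
  \ForEach{$(\ell,h)\in\mathcal{C}$}{
    $w\gets\cell_h(x)$, \quad $o\gets\cell_\ell(x)\bmod 2^{h-\ell}$\;
    \If{$w$ and $i$ are both sampled in class $(\ell,h)$}{
      add $c$ to $\tilde v[\ell,h,\phi(w),\phi(i),o]$ in the sketch\label{ln:update}\;
    }
  }
}
recover $\tilde v$, and return $0$ if recovery fails\;
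from $\tilde v$, compute for each $(\ell,h)\in\mathcal{C}$ the total weight $W_{\ell,h}$ of the links of that class whose window and two items are all sampled in that class\label{ln:decode}\;
\Return $\sum_{(\ell,h)\in\mathcal{C}} W_{\ell,h}/(p_{\ell,h}\,r_{\ell,h}^2)$.
\end{algorithm}

\begin{algorithm}[t]
\caption{Unpaired-Kendall}
\label{alg:main}
\DontPrintSemicolon
\SetAlgoNoEnd
\KwIn{an unpaired stream, a parameter $\eps$}
\KwOut{an $(\eps,0.1)$-approximation of $K$}
run Algorithm~\ref{alg:links} in parallel for all guesses $G$, and let $Y_G$ be the outputs\;
in the same pass, with independent randomness, compute $(\eps/10,0.01)$-approximations $\tilde F$ of $F$ and $\tilde H$ of $H$\label{ln:FH}\;
\lIf{$\tilde F=0$ or $\tilde F>1.1n^2$}{\Return $0$}
$G\gets$ the least guess with $G\ge2\tilde F$\;
\Return $\tilde F-\tilde H/2-Y_G$.
\end{algorithm}

\begin{theorem}
\label{thm:unpaired}
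On any unpaired stream, possibly with deletions, Algorithm~\ref{alg:main} outputs an $(\eps,0.1)$-approximation of $K$. It makes one pass and uses $O\left(\frac{1}{\eps^2}\log^2n\cdot\log\frac{\log n}{\eps}\right)$ bits of space.
\end{theorem}

The proof starts with the identity behind the last line of Algorithm~\ref{alg:main}.

\begin{lemma}
\label{lem:identity}
$K=F-H/2-X$.
\end{lemma}

\begin{proof}
Let $\theta_i=\sgn(b_i-a_i)$, and for $x\in[n]$ let $u_i(x)=\frac12(\sgn(x-a_i)-\sgn(x-b_i))$. The function $u_i$ equals $\theta_i$ strictly between $a_i$ and $b_i$, equals $\theta_i/2$ at $a_i$ and $b_i$, and vanishes elsewhere. Hence $\sum_i\sum_x u_i(x)^2=F-H/2$. For all $i$ and $j$,
\[
u_j(a_i)-u_i(b_j)=\tfrac12\left(\sgn(b_j-b_i)-\sgn(a_j-a_i)\right).
\]
The right side is $\pm1$ if $\{i,j\}$ is an inversion and $0$ otherwise. We square and sum over all ordered pairs. Since the $a_i$ and the $b_j$ both run through $[n]$, we get
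\[
2K=2(F-H/2)-2\sum_{i,j}u_i(b_j)\,u_j(a_i).
\]
It remains to show that the last sum equals $X$. Only items that move contribute, so fix such an item $i$.

There is a unique $j$ with $b_j=a_i$. This item also moves, and its term is $\theta_i\theta_j/4$. The term with $j=i$ is $1/4$. Together these two terms give $1/2$ if $(j,i)$ is a touching link, and $0$ otherwise.

For any other $j$, we have $b_j\notin\{a_i,b_i\}$ and $a_i\notin\{a_j,b_j\}$. The term is then nonzero exactly when $b_j$ lies strictly between $a_i$ and $b_i$, and $a_i$ lies strictly between $a_j$ and $b_j$. This means $a_j<a_i<b_j<b_i$ or $a_j>a_i>b_j>b_i$, that is, $(j,i)$ is a link that is not touching. In this case the term is $\theta_i\theta_j=1$.
\end{proof}

From now on, assume that $F>0$ and fix a guess $G$ with $F\le G\le5F$. Let $W_{\ell,h}$ be the true value of the weight described in Line~\ref{ln:decode} of Algorithm~\ref{alg:links}, and let
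\[
Y=\sum_{(\ell,h)\in\mathcal{C}}\frac{W_{\ell,h}}{p_{\ell,h}\,r_{\ell,h}^2}.
\]
We show that the algorithm computes $Y$, and then that $Y$ is close to $X$.

\begin{lemma}[$Y$ can be recovered]
\label{lem:recover}
With probability at least $0.98$, Algorithm~\ref{alg:links} returns $Y$.
\end{lemma}

\begin{proof}
Let $v$ be the vector that Line~\ref{ln:update} would produce with the index $(\ell,h,w,i,o)$, that is, without applying $\phi$. Its entries lie in $\{-1,0,1\}$. In class $(\ell,h)$, the two records of item $i$ cancel unless $\cell_\ell(a_i)\ne\cell_\ell(b_i)$. Given $s$, each record passes the sampling test with probability $p_{\ell,h}r_{\ell,h}=q_{\ell,h}$. By \eqref{eq:cut} and \eqref{eq:rates}, the expected number of nonzero entries of $v$ is at most
\[
\sum_{(\ell,h)\in\mathcal{C}}\ \sum_{i\in[n]}\frac{2d_i}{2^\ell}\,q_{\ell,h}
\ \le\ \frac{2FT}{G}\cdot L\sum_{k\ge1}2^{-\lfloor k/4\rfloor}\ \le\ 14\,TL.
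\]
By Markov's inequality, $v$ has at most $B$ nonzero entries with probability at least $0.99$. In that case their indices involve at most $2B$ names of cells and items. Since $\phi$ is independent of $v$, it is injective on these names except with probability $\binom{2B}{2}/M\le0.01$. When both events hold, $\tilde v$ is a copy of $v$ with cells and items renamed, and Fact~\ref{fact:sparse} recovers it.

We now explain how to carry out Line~\ref{ln:decode}. Fix a class $(\ell,h)$. Call an item $i$ {\em visible} in a level-$h$ cell $w$ if $v[\ell,h,w,i,\cdot]$ has both a $+1$ and a $-1$ entry. The positions $o$ of these entries are the {\em offsets} of $a_i$ and $b_i$. Each item of a link of class $(\ell,h)$ has its two ranks in different level-$\ell$ cells of the window. Thus both items are visible in the window exactly when the window and both items are sampled.

It suffices to decide from the offsets whether two items $i,j$, visible in the same cell, form a link of class $(\ell,h)$, and to find its weight. If $\ell=0$, the offsets are the ranks up to a common translation, so they reveal whether $(i,j)$ is a link and whether it is touching. If $\ell\ge1$, then $e=(i,j)$ is a link with $\ell(e)\ge\ell$ exactly when the offsets of $a_i,a_j,b_i,b_j$ are strictly monotone, and its weight is then $1$. In both cases, the offsets determine which of the four ranks share a cell at each level from $\ell$ to $h$. They therefore determine the class. None of these tests depends on the names of the cells or items.
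\end{proof}

\begin{lemma}[$Y$ is close to $X$]
\label{lem:accurate}
$\Pr\left[\abs{Y-X}\le\eps F/4\right]\ge0.98$.
\end{lemma}

\begin{proof}
Define
\[
\Phi=\sum_{\text{links } e}2^{\frac34(h(e)-\ell(e))},
\]
which depends only on the shift $s$. We use two claims, proved at the end of this section. The first says that few links have very different scales. The second says that $\Phi$ controls the variance.

\begin{claim}
\label{claim:moment}
$\E[\Phi]\le1400F$.
\end{claim}

\begin{claim}
\label{claim:variance}
For every value of $s$, we have $\Var[Y\mid s]\le 25\,G\Phi/T$.
\end{claim}

Let $X_s$ be the total weight of the links whose class lies in $\mathcal{C}$. Every other link contributes more than $T^{3/4}$ to $\Phi$, so $0\le X-X_s\le\Phi/T^{3/4}$. Claim~\ref{claim:moment}, Markov's inequality and $T\ge2^{31}/\eps^2$ give
\[
\Pr\left[X-X_s>\frac{\eps F}{8}\right]\le\frac{8\cdot1400}{\eps\,T^{3/4}}\le0.01.
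\]
Given $s$, a link of class $(\ell,h)\in\mathcal{C}$ is counted in $W_{\ell,h}$ with probability $p_{\ell,h}r_{\ell,h}^2$. Hence $\E[Y\mid s]=X_s$. By the two claims and $G\le5F$,
\[
\Pr\left[\abs{Y-X_s}>\frac{\eps F}{8}\right]\le\frac{64\,\E\left[\Var[Y\mid s]\right]}{\eps^2F^2}\le\frac{64\cdot25\cdot5\cdot1400}{\eps^2T}\le0.01.
\]
A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unpaired}]
Consider the two vectors indexed by $(i,x)\in[n]^2$ with entries
\[
\one\{x\le a_i\}-\one\{x\le b_i\}\qquad\text{and}\qquad\one\{x=a_i\}-\one\{x=b_i\}.
\]
Their squared norms are $F$ and $2H$, and each is a sum of contributions from individual records. Fact~\ref{fact:AMS} therefore implements Line~\ref{ln:FH} of Algorithm~\ref{alg:main} in $O(\eps^{-2}\log n)$ bits. Each counter ends with absolute value at most $n^2$, so it can be kept modulo $2n^2+1$ even when there are deletions.

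If $F=0$, then $\tilde F=0$ and the output is $K=0$. Otherwise, condition on accurate values of $\tilde F$ and $\tilde H$, an event of probability at least $0.98$. The selected guess satisfies $F\le G\le5F$, and it is independent of the randomness of Algorithm~\ref{alg:links}. Lemmas~\ref{lem:recover} and~\ref{lem:accurate} give $\abs{Y_G-X}\le\eps F/4$ with probability at least $0.96$. By Lemma~\ref{lem:identity} and \eqref{eq:DG}, the error of the output is then at most
\[
\frac{\eps F}{10}+\frac{\eps H}{20}+\frac{\eps F}{4}\le0.4\,\eps F\le\eps K.
\]
The total failure probability is at most $0.06$.

For the space bound, $\tilde v$ has at most $L^2M^2T=B^{O(1)}$ coordinates. We can thus take $Q=B^{O(1)}$ in Fact~\ref{fact:sparse}, and the sketch for one guess takes $O(B\log B)$ bits. There are $O(\log n)$ guesses, and $B=O(\eps^{-2}\log n)$, which gives the stated bound. There are at most $L\log T$ classes, so the hash functions take $O(\log^2n\cdot\log T)$ bits, which is within this bound.
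\end{proof}

It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{claim:moment}]
Fix a link $e=(i,j)$. Let $\lambda=\abs{b_j-a_i}$, and let $\gamma$ be the smallest distance between consecutive terms of $a_i,a_j,b_i,b_j$. Neither depends on $s$. By \eqref{eq:close}, we have $2^{\ell(e)}\ge(\gamma+1)/2$ for every $s$. If $h(e)=h$, then $a_i$ and $b_j$ lie in different cells of level $h-1$. So \eqref{eq:cut} gives
\[
\E\left[2^{\frac34h(e)}\right]\le\sum_{h\ge1}2^{\frac34h}\min\left\{1,\frac{2\lambda}{2^h}\right\}
\le(2\lambda)^{3/4}\left(\frac1{1-2^{-3/4}}+\frac1{1-2^{-1/4}}\right)\le9\,(2\lambda)^{3/4}.
\]
Charge $e$ to an item $k\in\{i,j\}$ with the larger displacement. Then $\lambda\le2d_k$ and $\gamma\le d_k-1$. The expected contribution of $e$ to $\Phi$ is therefore at most $9\,(8d_k/(\gamma+1))^{3/4}$.

Now fix $k$ and $\gamma$. The other item of the link has a rank at distance exactly $\gamma$ from $a_k$ or $b_k$. There are at most four such values, and each value is a rank of at most two items. Hence at most eight links with this $\gamma$ are charged to $k$. Using $\sum_{y=1}^{d}y^{-3/4}\le4d^{1/4}$, we obtain
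\[
\E[\Phi]\le\sum_{k\in[n]}\ \sum_{\gamma=0}^{d_k-1}72\left(\frac{8d_k}{\gamma+1}\right)^{3/4}\le288\cdot8^{3/4}\sum_{k\in[n]}d_k\le1400F. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:variance}]
Fix $s$. Different classes use independent hash functions, so their variances add. Fix a class $(\ell,h)\in\mathcal{C}$ that contains $n_{\ell,h}$ links. We drop the subscripts of $p,q,r$ and write $m=2^{\lfloor(h+\ell)/2\rfloor}$. If $q=1$, then $p=r=1$ and the class contributes no variance. Assume that $q<1$.

By \eqref{eq:close}, an item linked to $i$ in this class has a rank in the level-$(\ell+1)$ cell of $a_i$ or of $b_i$. These cells contain at most $4\cdot2^\ell$ values. So each item belongs to at most $8\cdot2^\ell\le8m$ links of the class. A level-$h$ cell contains both ranks of at most $2^h$ items. It is therefore the window of at most $4\cdot2^{h+\ell}\le8m^2$ links of the class.

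Let $Z_e=1/(pr^2)$ if the window and both items of $e$ are sampled, and let $Z_e=0$ otherwise. Two links of the class that share an item have the same window. By $4$-wise independence,
\[
\mathbf{Cov}[Z_e,Z_{e'}]=
\begin{cases}
1/(pr^2)-1 & \text{if } e=e',\\
1/(pr)-1 & \text{if $e$ and $e'$ share exactly one item},\\
1/p-1 & \text{if they share a window but no item},\\
0 & \text{otherwise}.
\end{cases}
\]
Fix $e$ and sum over $e'$, recalling that $pr=q$. The first case contributes at most $m/q$, since $r\ge1/m$. The second contributes at most $16m/q$. The third contributes nothing if $p=1$. If $p<1$, then $r=1/m$, and it contributes at most $8m^2/p=8m/q$. All the covariances are nonnegative and all weights lie in $(0,1]$. Thus
\[
\Var\left[\sum_e\omega(e)Z_e\right]\le n_{\ell,h}\cdot\frac{25m}{q}\le\frac{25G}{T}\cdot n_{\ell,h}\,2^{\frac34(h-\ell)},
\]
where the last step uses \eqref{eq:rates} and $q<1$. Summing over the classes proves the claim.
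\end{proof}

\section{The Lower Bounds}
\label{sec:lb}

We next show that the dependence on $\eps$ in Theorem~\ref{thm:unpaired} is optimal up to a logarithmic factor, and that a logarithmic dependence on $n$ is necessary.

\runin{Ideas and Technical Overview.}
We encode a bit of Alice and a bit of Bob in a small gadget whose number of inversions depends on their exclusive or. Placing gadgets side by side turns $K$ into a weighted Hamming distance, up to terms that each player determines alone. We then follow Kane, Nelson and Woodruff~\cite{KNW10}, who stack instances with geometrically increasing weights. Each instance uses the reduction from indexing to Hamming distance of Jayram, Kumar and Sivakumar~\cite{JKS08}. We rely on three known communication bounds.

\begin{theorem}
\label{thm:comm}
The following hold for two-party randomized protocols.
\begin{enumerate}
\item {\em Augmented indexing~\cite{MNSW98,BJKK04}.} Alice has $z\in\{-1,1\}^N$. Bob has an index $u$ and the entries $z_{u+1},\dots,z_N$. A one-way public-coin protocol in which Bob outputs $z_u$ with error at most $0.4$ needs $\Omega(N)$ bits.
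\item {\em Gap-Hamming~\cite{CR12}.} Deciding with error at most $1/3$ whether $x,y\in\{0,1\}^t$ have Hamming distance at least $t/2+\sqrt t$ or at most $t/2-\sqrt t$ needs $\Omega(t)$ bits.
\item {\em Equality~\cite{KN97}.} Deciding with private coins and error at most $1/3$ whether two $N$-bit strings are equal needs $\Omega(\log N)$ bits.
\end{enumerate}
\end{theorem}

\runin{The Lower Bounds.}
These bounds have the following consequences for our problem.

\begin{theorem}
\label{thm:lb}
Let $12/\sqrt n\le\eps\le1/40$, and consider algorithms that output an $(\eps,1/3)$-approximation of $K$.
\begin{enumerate}
\item A one-pass algorithm for unpaired streams without deletions, or for paired streams with deletions, needs $\Omega\left(\frac1{\eps^2}\log(\eps^2n)\right)$ bits.
\item An $O(1)$-pass algorithm for paired streams without deletions needs $\Omega\left(\frac1{\eps^2}+\log n\right)$ bits.
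\end{enumerate}
\end{theorem}

\runin{Input Reduction.}
A gadget of order $j$ encodes a bit $x$ of Alice and a bit $y$ of Bob. Its items occupy the same interval of ranks in $\sigma$ and in $\pi$. Different gadgets use disjoint intervals, and unused items do not move. Hence $K$ is the sum of the numbers of inversions inside the gadgets.
\begin{itemize}
\item[--] The {\em unpaired gadget} has $4^j$ items in a fixed order and one special item. In $\sigma$, the special item comes first if $x=0$ and last if $x=1$. In $\pi$, its place is determined by $y$ in the same way. There are $4^j(x\oplus y)$ inversions. Alice supplies the records of $\sigma$, and Bob supplies those of $\pi$.
\item[--] The {\em paired gadget} has four runs of $2^j$ items, each with a fixed internal order. In $\sigma$ the runs appear in the order $1234$. In $\pi$, runs $1$ and $3$ are exchanged if $x=1$, and runs $2$ and $4$ are exchanged if $y=1$. The orders $1234$, $3214$, $1432$ and $3412$ have $0$, $3$, $3$ and $4$ inversions. So the gadget has $4^j(2x+2y+(x\oplus y))$ inversions. Alice supplies the records of runs $1$ and $3$, and Bob supplies the others.
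\end{itemize}
In both cases the number of inversions is $4^j\psi(x,y)$, where $\psi(x,y)=\kappa(x+y)+(x\oplus y)$ and $\kappa\in\{0,2\}$. Note that $0\le\psi\le4$. For $j\ge1$, either gadget has at most $2\cdot4^j$ items.

\runin{Reducing Augmented Indexing to $K$.}
We prove the first part of Theorem~\ref{thm:lb}. Let $m$ be the largest odd integer with $m\le(40\eps)^{-2}$. Let $t=18000m$ and $J=\lfloor\log_4(\eps^2n/36)\rfloor\ge1$. We use $t$ gadgets of each order $j\in[J]$. Since $t\le12/\eps^2$, they contain at most $3t\cdot4^J\le n$ items.

Alice splits her input of length $N=mJ$ into blocks $z^1,\dots,z^J\in\{-1,1\}^m$. Bob wants the $u$-th entry $z^*$ of some block $z^{j^*}$, and he knows all later blocks. The players draw independent uniform vectors $\rho_{j,k}\in\{-1,1\}^m$ for $j\in[J]$ and $k\in[t]$, using public coins. In gadget $(j,k)$, Alice uses the bit $x_{j,k}=\one\{\langle z^j,\rho_{j,k}\rangle>0\}$. She runs the algorithm on her records and sends its memory to Bob, who completes the stream as follows.
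\begin{itemize}
\item[--] For $j>j^*$, he knows $x_{j,k}$ and removes all inversions from the gadget. In the unpaired case he sets $y_{j,k}=x_{j,k}$. In the paired case he deletes Alice's records and inserts the gadget with $x=y=0$.
\item[--] For $j=j^*$, he sets $y_{j,k}=\one\{\rho_{j,k}(u)=1\}$.
\item[--] For $j<j^*$, he chooses $y_{j,k}$ by an independent fair coin.
\end{itemize}
He also supplies the records of the unused items.

We now have $K=\sum_{j\le j^*}\sum_{k\in[t]}4^j\psi(x_{j,k},y_{j,k})$. The terms are independent, and each bit that occurs in them is uniform. For $j<j^*$, the two bits of a gadget differ with probability $1/2$. For $j=j^*$, consider the contribution to $\langle z^j,\rho_{j,k}\rangle$ of the $m-1$ coordinates other than $u$. It is even. If it is nonzero, it determines $x_{j,k}$, and the two bits differ with probability $1/2$. If it is zero, they differ exactly when $z^*=-1$. So they differ with probability $1/2-z^*\beta$, where
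\[
\beta=2^{-m}\binom{m-1}{(m-1)/2}\ge\frac1{3\sqrt m}.
\]
Let $\Delta=\beta t\,4^{j^*}$ and $\mu=(\kappa+\frac12)\,t\sum_{j\le j^*}4^j$. Then
\[
\E[K]=\mu-z^*\Delta,\qquad \Var[K]\le4t\sum_{j\le j^*}16^j\le5t\cdot16^{j^*},\qquad K\le6t\cdot4^{j^*}.
\]
By Chebyshev's inequality, $\abs{K-\E[K]}<\Delta/2$ except with probability $20/(\beta^2t)\le0.01$. Moreover $\eps K<\Delta/2$, because $12\eps\le0.3/\sqrt m<\beta$. Bob therefore learns $z^*$, with error at most $1/3+0.01$, by comparing the output of the algorithm with $\mu$. By Theorem~\ref{thm:comm}, the memory has $\Omega(mJ)=\Omega(\eps^{-2}\log(\eps^2n))$ bits.

\runin{Reducing Gap-Hamming and Equality to $K$.}
For the second part, the players encode $x,y\in\{0,1\}^t$ in $t$ paired gadgets of order $0$, where $4t\le n$. No deletions are used, and
\[
K=2\norm{x}_1+2\norm{y}_1+\norm{x-y}_1\le4t.
\]
They can simulate an $O(1)$-pass algorithm with $b$ bits of space using $O(b)$ bits of communication and private coins.

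First take $t=2\lfloor n/8\rfloor$. A greedy choice gives $2^{\Omega(t)}$ strings of weight $t/2$ with pairwise distances at least $t/4$. For two such strings, $K=2t$ if they are equal and $K\ge9t/4$ otherwise. Since $\eps\le1/40$, the algorithm distinguishes these cases. It thus solves equality on $\Omega(n)$ bits, and $b=\Omega(\log n)$.

Next take $t=\lfloor(5\eps)^{-2}\rfloor$, so that $\eps K<\sqrt t$. If Alice also sends $\norm{x}_1$, then Bob can solve Gap-Hamming. Hence $b+\log t=\Omega(t)$. Since $\log t\le\log n=O(b)$, we get $b=\Omega(\eps^{-2})$. This completes the proof of Theorem~\ref{thm:lb}. \qed

\begin{remark}
\label{rem:scores}
Our algorithms need the inputs to be ranks rather than arbitrary scores. Given $A,A'\subseteq[n]$, let Alice insert the score pair $(2k,2k+1)$ for each $k\in A$, and let Bob insert $(2k+1,2k)$ for each $k\in A'$. The number of inversions is $\abs{A\cap A'}$. Since set disjointness needs $\Omega(n)$ bits of randomized communication~\cite{KS92}, any multiplicative approximation for scores in $O(1)$ passes needs $\Omega(n)$ space.
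\end{remark}

\section{An Improved Algorithm for Paired Streams}
\label{sec:paired}

When the two ranks of an item arrive together, we can dispense with sampling and save the extra logarithmic factors in Theorem~\ref{thm:unpaired}.

\runin{Ideas and Technical Overview.}
Let $P$ be the $n\times n$ permutation matrix with a $1$ in each position $(a_i,b_i)$, and let $S$ be the matrix with $S[x,y]=\sgn(y-x)$. The inversions correspond to the nonzero entries of $PSP^{\top}-S$. This matrix is quadratic in $P$, so a single record does not tell us how to update it. However, $P$ is orthogonal, and multiplying on the right by $P$ preserves the Frobenius norm. The resulting matrix $PS-SP$ is {\em linear} in $P$. This rewriting is familiar from convex relaxations of graph matching; see, for example,~\cite{ABK15}. Here it turns $K$ into a second moment, which we sketch with products of random signs as in~\cite{IM08,BCL+10}.

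\runin{Algorithm and Analysis.}
For $\xi\in\{-1,1\}^n$, write $\hat\xi(x)=\sum_{y\in[n]}\sgn(y-x)\,\xi(y)$. Algorithm~\ref{alg:paired} keeps one counter for each pair of sign vectors.

\begin{algorithm}[t]
\caption{Paired-Kendall}
\label{alg:paired}
\DontPrintSemicolon
\SetAlgoNoEnd
\KwIn{a paired stream, a parameter $\eps$}
\KwOut{an $(\eps,0.01)$-approximation of $K$}
$t\gets\lceil800/\eps^2\rceil$, \quad $Z_1,\dots,Z_t\gets0$\;
independently draw $\xi_1,\zeta_1,\dots,\xi_t,\zeta_t\in\{-1,1\}^n$, each with uniform $4$-wise independent entries\;
\ForEach{record $(i,a,b)$}{
  \ForEach{$k\in[t]$}{
    $Z_k\gets Z_k+\xi_k(a)\,\hat\zeta_k(b)+\hat\xi_k(a)\,\zeta_k(b)$\;
  }
}
\Return $\frac1{8t}\sum_{k\in[t]}Z_k^2$.
\end{algorithm}

\begin{theorem}
\label{thm:paired}
On any paired stream, possibly with deletions, Algorithm~\ref{alg:paired} outputs an $(\eps,0.01)$-approximation of $K$. It makes one pass and uses $O\left(\frac1{\eps^2}\log n\right)$ bits of space.
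\end{theorem}

The theorem follows from the first two moments of a squared counter.

\begin{lemma}
\label{lem:paired}
At the end of the stream, each counter $Z=Z_k$ satisfies $\E[Z^2]=8K$ and $\E[Z^4]\le9\,(8K)^2$.
\end{lemma}

\begin{proof}
Let $C=PS-SP$. For all items $i$ and $j$,
\[
C[a_i,b_j]=S[b_i,b_j]-S[a_i,a_j].
\]
This is $\pm2$ if $\{i,j\}$ is an inversion and $0$ otherwise. Every entry of $C$ has this form for exactly one ordered pair $(i,j)$. Writing $C_x$ for the rows of $C$, we conclude that $\sum_x\norm{C_x}_2^2=8K$.

We have $S\zeta=\hat\zeta$ and $\xi^\top S=-\hat\xi^{\top}$. Therefore
\[
\xi^\top C\zeta=\sum_{i\in[n]}\left(\xi(a_i)\,\hat\zeta(b_i)+\hat\xi(a_i)\,\zeta(b_i)\right)=Z.
\]
Applying Fact~\ref{fact:AMS} first to $\xi$ and then to $\zeta$ gives $\E[Z^2]=\sum_x\E[\langle C_x,\zeta\rangle^2]=8K$. The same two steps, with the Cauchy--Schwarz inequality between them, give
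\[
\E[Z^4]\le3\sum_{x,y}\E\left[\langle C_x,\zeta\rangle^2\langle C_y,\zeta\rangle^2\right]
\le3\left(\sum_x\sqrt{\E[\langle C_x,\zeta\rangle^4]}\right)^2\le9\,(8K)^2. \qedhere
\]
\end{proof}

By Lemma~\ref{lem:paired}, the output has mean $K$ and variance at most $8K^2/t$. Chebyshev's inequality gives the required accuracy. Each counter ends with absolute value at most $2n^2$, so it can be kept modulo $4n^2+1$. Each sign vector has a seed of $O(\log n)$ bits, and $\hat\xi(x)$ can be computed in $O(\log n)$ space by direct summation. This proves Theorem~\ref{thm:paired}.

\begin{remark}
\label{rem:time}
The only slow step in either algorithm is the summation of random signs over an interval. It can be accelerated with range-summable signs~\cite{FKSV02,GGI+02}. For instance, identify the indices with elements of $\mathbb{F}_{2^k}$, where $k=O(\log n)$. Take $\xi(x)=(-1)^{c+\mathrm{Tr}(\alpha x+\beta x^3)}$ with uniform $c\in\mathbb{F}_2$ and $\alpha,\beta\in\mathbb{F}_{2^k}$. This is the usual $4$-wise independent family obtained from BCH codes. Its exponent is quadratic in the bits of $x$, so the sum over a dyadic interval is computable in time polynomial in $k$ by putting a quadratic form in canonical form. With $O(\log^2n)$ additional bits of scratch space, both algorithms thus have update and output times polynomial in $\log n$ and $1/\eps$.
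\end{remark}

\section{Concluding Remarks}

We have shown that the number of inversions between two rankings can be approximated in one pass with $\eps^{-2}$ bits of space, up to logarithmic factors, in every arrival order. Some of these factors are not yet tight. First, for unpaired streams and constant $\eps$, our bounds are $O(\log^2n\log\log n)$ and $\Omega(\log n)$. We do not know whether separating the two ranks of an item makes the problem harder.

Second, for paired streams without deletions, the complexity lies between $\Omega(\eps^{-2}+\log n)$ and $O(\eps^{-2}\log n)$. Our proof of the product lower bound uses deletions, and a better algorithm may exist without them.

Finally, both algorithms use the fact that every rank occurs once in each ranking. Remark~\ref{rem:scores} shows that some promise of this kind is needed. Rankings with ties, in which each item reports the average rank of its group, are a natural next case.

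\end{document}
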